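# Unique tensor factorization of connected algebras over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakurai proved that finite-dimensional split local algebras factor uniquely as tensor products. We prove this for all connected split algebras, finite-dimensional or complete, in every characteristic. We then remove the splitting hypothesis. Geometrically connected finite-dimensional $F$-algebras factor uniquely up to Morita equivalence and central simple factors if and only if $H^3(F,\mathbb G_m)=0$. They factor uniquely up to isomorphism if and only if every finite separable extension of $F$ has trivial Brauer group.

## 1. Introduction

Let $F$ be a field. Algebras are associative, unital and nonzero, and $J$ denotes the Jacobson radical. An algebra $A$ is *connected* if its only central idempotents are $0$ and $1$. It is *split* if $A/J$ is a finite product of matrix algebras over $F$.

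A class of algebras has *unique factorization* if its isomorphism classes form a free commutative monoid under $\otimes$. This means that every member is a finite tensor product of irreducible members, which are unique up to isomorphism and order.

### Previous results

Unique factorization is known for the following classes.

* Finite-dimensional commutative split local algebras in characteristic zero (Horst [Ho]).
* Complete commutative Noetherian local $\mathbb C$-algebras with residue field $\mathbb C$, under the completed tensor product (Hauser and Müller [HM]).
* Finite-dimensional connected split algebras in characteristic zero (Nüsken [N1]). In positive characteristic, Nüsken [N2] proved this under an additional hypothesis called loop-resistance.
* Finite-dimensional split local algebras in every characteristic (Sakurai [S]).

### New results

A *complete algebra* is a pseudocompact algebra (an inverse limit of finite-dimensional algebras) with $\dim A/J^2<\infty$. Homomorphisms are continuous, ideals and their products are closed, and tensor products are completed. Examples include finite-dimensional algebras, complete commutative Noetherian local algebras with residue field $F$, and quotients of completed path algebras of finite quivers.

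**Theorem A.** *Over every field, connected split complete algebras have unique factorization. Consequently, for split complete algebras $A,B,C$, connected or not, and $n\ge1$,*
$$A\otimes C\cong B\otimes C\ \Longrightarrow\ A\cong B,\qquad A^{\otimes n}\cong B^{\otimes n}\ \Longrightarrow\ A\cong B.$$

This contains all four results above. It removes locality and finite dimension from [S], and loop-resistance from [N2]. Connectedness is necessary for unique factorization: take $x=F[\varepsilon]/(\varepsilon^2)$ in the classical identity $(1+x+x^2)(1+x^3)=(1+x)(1+x^2+x^4)$, reading $+$ as direct product.

Call a finite-dimensional algebra $A$ *geometrically connected* if $A_K=A\otimes_FK$ is connected and split for some finite Galois extension $K/F$. This includes the requirement that $A/J$ be separable. For perfect $F$ it just says that $A_{\overline F}$ is connected. Let $\mathcal M(F)$ be the monoid of $F$-linear Morita classes of geometrically connected algebras.

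**Theorem B.** *The group of units of $\mathcal M(F)$ is $\operatorname{Br}(F)$. There are a free commutative monoid $\mathcal D(F)$ and a homomorphism $t:\mathcal D(F)\to H^3(F,\mathbb G_m)$ such that*
$$\mathcal M(F)/\operatorname{Br}(F)\cong t^{-1}(0).$$
*Every class in $H^3(F,\mathbb G_m)$ is the image of infinitely many free generators. In particular, $\mathcal M(F)/\operatorname{Br}(F)$ is always cancellative, and it is free if and only if $H^3(F,\mathbb G_m)=0$.*

The group $H^3(F,\mathbb G_m)$ vanishes for finite, local and global fields, including $\mathbb R$ and $\mathbb Q$ [NSW]. It is $\mathbb Q/\mathbb Z$ for $\mathbb C((x))((y))((z))$.

**Theorem C.** *Geometrically connected $F$-algebras have unique factorization if and only if $\operatorname{Br}(L)=0$ for every finite separable extension $L/F$.*

**Corollary D.** *Let $F$ be finite and let $C$ be a finite-dimensional $F$-algebra. The implication $A\otimes C\cong B\otimes C\Rightarrow A\cong B$ holds for all finite-dimensional $A,B$ if and only if $C$ has a geometrically connected block.*

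The principal block of a group algebra is geometrically connected. Hence, over a finite field, $F[\Gamma_1\times\Gamma]\cong F[\Gamma_2\times\Gamma]$ implies $F\Gamma_1\cong F\Gamma_2$ for all finite groups. In [S] this is proved for $p$-groups in characteristic $p$.

### Method

From [S] we take the idea of splitting a factor by applying Fitting's lemma to a composite of projections. Using the Cartesian factorization of the quiver is in the spirit of [N1].

For a non-local algebra, the projections depend on a choice of vertex. Our main tool, Lemma 3.1, controls this dependence in every characteristic. It also shows that the resulting refinement is canonical up to inner automorphisms, which makes Galois descent possible. The obstruction to descent is Teichmüller's classical cocycle [EM, Hu].

## 2. Preliminaries

A commutative monoid has *refinement* if, whenever $b_1b_2=d_1d_2$, there are elements $z_{ij}$ with $b_i=z_{i1}z_{i2}$ and $d_j=z_{1j}z_{2j}$.

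**Lemma 2.1.** *Suppose a commutative monoid has refinement and admits a function $\ell$ to $\mathbb N$ with $\ell(xy)>\ell(x)$ whenever $y\ne1$. Then it is free.*

*Proof.* The function $\ell$ shows that $1$ is the only unit and that every element is a product of irreducibles. By induction on the number of factors, an equation $p_1\cdots p_n=q_1\cdots q_m$ admits a matrix $(z_{ij})$ with row products $p_i$ and column products $q_j$. If all $p_i,q_j$ are irreducible, each row and each column has exactly one entry different from $1$. ∎

In all applications we take $\ell(A)=\dim A/J^2$.

A complete algebra is *elementary* if $A/J\cong F^n$. Its *vertices* are the homomorphisms $v:A\to F$. They form a finite set $V(A)$. Put $\mathfrak m_v=\ker v$. The *arrow spaces* are
$$T_{vw}(A)=(\mathfrak m_v\cap\mathfrak m_w)/\mathfrak m_v\mathfrak m_w\cong e_v(J/J^2)e_w,$$
where the $e_v$ form a complete set of primitive orthogonal idempotents.

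A homomorphism $h:A\to A'$ of elementary algebras maps radical into radical. It induces a vertex map $h^*:V(A')\to V(A)$ and arrow maps
$$T_{h^*v,h^*w}(A)\longrightarrow T_{vw}(A')\qquad(v,w\in V(A')).$$
We use three standard facts.

**(P1)** If $h^*$ is injective and all arrow maps are surjective, then $h$ is surjective.

**(P2)** We have $V(B\otimes C)=V(B)\times V(C)$. The space $T_{(b,c),(b',c')}(B\otimes C)$ is the direct sum of a *$B$-summand* and a *$C$-summand*. The $B$-summand is $T_{bb'}(B)$ if $c=c'$ and is zero otherwise, and similarly for $C$. The inclusion of $B$ induces the evident map onto the $B$-summand. The homomorphism $\mathrm{id}\otimes c$ induces the projection onto it.

**(P3)** The Hilbert series $H_A=\sum_n\dim(J^n/J^{n+1})s^n$ is multiplicative under $\otimes$. Order $\mathbb Z[[s]]$ by declaring a series positive if its first nonzero coefficient is positive. This makes it a totally ordered ring. A surjection $A\to A'$ gives $H_A\ge H_{A'}$, with equality exactly when it is an isomorphism.

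The *graph* of $A$ has vertex set $V(A)$, with distinct $v,w$ adjacent if $T_{vw}(A)$ or $T_{wv}(A)$ is nonzero. It is connected exactly when $A$ is. By (P2), the graph of a tensor product is the Cartesian product of the graphs.

We use the Sabidussi–Vizing theorem in the following form [HIK, Chapter 6]. Every finite connected graph is a Cartesian product of prime graphs. Every isomorphism between two such products consists of a permutation of the factors and isomorphisms of the individual factors.

## 3. Comparing two factorizations

In Sections 3 and 4, $A$ is a connected elementary complete algebra with two factorizations into subalgebras
$$A=B_1\otimes B_2=D_1\otimes D_2.$$
For a factor $R$ in a given factorization and $v\in V(A)$, the *projection at $v$* is the homomorphism $\pi_R^v:A\to R$ that is the identity on $R$ and equals $v$ on the complementary factor.

Grouping the prime factors of the graph of $A$ gives connected graphs $V_{ij}$ with
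$$V(A)=\prod_{i,j}V_{ij},\qquad V(B_i)=V_{i1}\times V_{i2},\qquad V(D_j)=V_{1j}\times V_{2j}.$$
Restriction of vertices is coordinate projection. We write $v=(v_{ij})$.

**Lemma 3.1 (Rigidity).** *Suppose that $h=\pi^v_{D_1}|_{B_1}$ and $h'=\pi^w_{D_1}|_{B_1}$ have the same vertex map.*

1. *For each $d\in V(D_1)$, the maps $h$ and $h'$ agree modulo $\mathfrak m_d^2$.*
2. *If $A$ is finite-dimensional, then $h$ and $h'$ differ by an inner automorphism of $D_1$.*

*Proof.* The hypothesis says that $v_{12}=w_{12}$. The map $h$ depends only on $(v_{12},v_{22})$, and $V_{22}$ is connected. So we may assume that $v|_{D_2}$ and $w|_{D_2}$ are adjacent.

After possibly interchanging $v$ and $w$, there is a surjection from $D_2$ onto the upper triangular algebra $\mathrm{UT}_2(F)$ with diagonal entries $v$ and $w$. It induces a surjection
$$\Phi:A\to\mathrm{UT}_2(D_1)$$
with diagonal entries $\pi^v_{D_1}$ and $\pi^w_{D_1}$.

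Choose an idempotent $e\in B_2$ with value $1$ exactly at the vertices whose $V_{22}$-coordinate is $v_{22}$. The diagonal entries of $\Phi(e)$ are idempotents congruent to $1$ and $0$ modulo the radical, so they equal $1$ and $0$. Conjugating $\Phi$ by a unitriangular matrix, which does not change diagonal entries, we may assume that $\Phi(e)=\operatorname{diag}(1,0)$. Since $B_1$ commutes with $e$,
$$\Phi(b)=\operatorname{diag}(h(b),h'(b))\qquad(b\in B_1).$$

Let $U\subseteq D_1$ be the space of upper right entries of $\Phi(B_2)$. Since $B_1$ and $B_2$ commute,
$$h(b)u=uh'(b)\qquad(b\in B_1,\ u\in U).\tag{1}$$
Since $\Phi$ is surjective, the elements $h(b)u$ span a dense subspace of $D_1$. Therefore no vertex of $D_1$ vanishes on $U$.

Given $d$, choose $u\in U$ with $d(u)\neq0$. Its image in the commutative local algebra $D_1/\mathfrak m_d^2$ is a unit, so (1) proves part 1.

For part 2, extend scalars to an infinite field. Then $U$ contains an element on which no vertex vanishes, that is, a unit. By (1), the $B_1$–$D_1$-bimodules ${}_hD_1$ and ${}_{h'}D_1$ become isomorphic. By the Noether–Deuring theorem they are isomorphic over $F$. Such an isomorphism is left multiplication by a unit intertwining $h$ and $h'$. ∎

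The lemma applies to any two factorizations of $A$, and we will use it in that generality.

Call the coordinates $V_{11},V_{22}$ *red* and $V_{12},V_{21}$ *blue*. Each $R\in\{B_1,B_2,D_1,D_2\}$ has one coordinate of each colour. When $R$ is understood, write $V(R)=V^r\times V^b$ and $v|_R=(v^r,v^b)$. Define an endomorphism $\theta_v$ of $R$ by
$$\theta_v=\pi^v_{B_i}\pi^v_{D_i}\ \text{ on }B_i,\qquad \theta_v=\pi^v_{D_i}\pi^v_{B_i}\ \text{ on }D_i.$$
Its vertex map is $(x,y)\mapsto(x,v^b)$.

All constructions below are symmetric under interchanging $B$ and $D$, and under interchanging $1$ and $2$ throughout. These symmetries permute the four factors transitively.

**Lemma 3.2 (Colouring).** *Every arrow space of $A$, $B_i$ and $D_j$ is the direct sum of a red part and a blue part, with the following properties.*

1. *The inclusions $R\to A$ and the projections $\pi_R^v$ preserve colours.*
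2. *All arrow maps of $\pi^v_{D_j}|_{B_i}$ and $\pi^v_{B_i}|_{D_j}$ map red onto red if $i=j$, and blue onto blue if $i\ne j$.*
3. *On arrow spaces of $R$ between vertices in $V^r\times\{v^b\}$, the map $\theta_v$ is invertible on the red part and nilpotent on the blue part.*

*Proof.* On an arrow space of $A$, let $P_i$ and $Q_j$ be the projections onto the $B_i$-summand and the $D_j$-summand. The operator
$$\Theta=1-(P_1-Q_1)^2=P_1Q_1P_1+P_2Q_2P_2=Q_1P_1Q_1+Q_2P_2Q_2$$
commutes with all four projections. Define the red and blue parts to be the invertible and nilpotent parts of its Fitting decomposition.

An arrow space of $B_1$ occurs as a summand of an arrow space of $A$ once for each vertex of $B_2$. We claim that the restriction of $\Theta$ to it does not depend on that vertex. For a nonzero arrow space between distinct vertices, $\Theta$ is $1$ if they differ in the red coordinate and $0$ if they differ in the blue coordinate.

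It remains to consider the $B_1$-summand of $T_{vv}(A)$. There $\Theta$ is the composite of the maps induced by $\pi^v_{D_1}|_{B_1}$ and $\pi^v_{B_1}|_{D_1}$. By Lemma 3.1(1), neither map changes when $v_{22}$ changes. Likewise, $1-\Theta$ is the composite of the maps induced by $\pi^v_{D_2}|_{B_1}$ and $\pi^v_{B_1}|_{D_2}$, and neither changes when $v_{21}$ changes. This proves the claim.

By symmetry, the arrow spaces of all four factors inherit well-defined colourings. Part 1 follows from (P2). Part 3 holds because $\theta_v$ induces $\Theta$ on the spaces in question.

Finally, $P_iQ_j$ on $\operatorname{im}P_i$ and $Q_jP_i$ on $\operatorname{im}Q_j$ equal $\Theta$ if $i=j$, and $1-\Theta$ if $i\ne j$. Thus $Q_j$ and $P_i$ restrict to isomorphisms between the red parts of these two summands if $i=j$, and between their blue parts if $i\neq j$. With (P2), this proves part 2. ∎

## 4. Refinement and the proof of Theorem A

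Fix a base vertex $o\in V(A)$ and write $\theta=\theta_o$. Let $R$ be one of the four factors. Apply Fitting's lemma to $\theta$ on each $R/J^n$ and pass to the limit. This gives
$$R=X(R)\oplus N(R),$$
where $\theta$ is an automorphism of the subalgebra $X(R)$ and is topologically nilpotent on the ideal $N(R)$.

The vertices killing $N(R)$ are those in the stable image of $\theta^*$, namely $V^r\times\{o^b\}$. So we identify $V(X(R))$ with $V^r$. Since $\theta(X(R))=X(R)$, the vertex $(x,y)$ of $R$ restricts to $x$.

For $x\in V^r$, let $\mathfrak n_x\subset X(R)$ be its kernel, and put
$$I(R,x)=R\,\mathfrak n_xR,\qquad Y(R,x)=R/I(R,x).$$
We need four facts.

**(F1)** *The arrow maps of $R\to R/N(R)$ have the blue parts as their kernels.*

Indeed, each arrow space concerned is the direct sum of the corresponding arrow space of $X(R)$ and the image of $N(R)$. The map $\theta$ is invertible on the first summand and nilpotent on the second. By Lemma 3.2(3), these are the red and blue parts.

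**(F2)** *Every arrow map of $X(R)\to R$ has the red part as its image.*

We have just seen this at vertices with blue coordinate $o^b$. Since $\theta(X(R))=X(R)$, we may replace the inclusion by its composite with $\theta$. The general case then follows from Lemma 3.2(2).

**(F3)** *The vertex set of $Y(R,x)$ is $\{x\}\times V^b$. The arrow maps of $R\to Y(R,x)$ have the red parts as their kernels.*

The first assertion is immediate. The algebra $R$ acts by scalars on each side of an arrow space, so $I(R,x)$ and $\mathfrak n_x$ have the same image there. Now apply (F2).

**(F4)** *The map $f=\pi^o_{D_i}|_{B_i}$ restricts to an isomorphism $X(B_i)\to X(D_i)$, and $f^{-1}(N(D_i))=N(B_i)$.*

Indeed, $f$ and $\pi^o_{B_i}|_{D_i}$ intertwine the two maps $\theta$, and their composites are those maps.

**Proposition 4.1.** *For every $x\in V_{22}$, the composite*
$$\alpha:D_1\hookrightarrow B_1\otimes B_2\longrightarrow B_1/N(B_1)\otimes Y(B_2,x)$$
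*is an isomorphism. The symmetric statements hold for the other three factors.*

*Proof.* The vertex map of $\alpha$ is the identity of $V_{11}\times V_{21}$. By (F1) and (F3), an arrow space of the target is the sum of the red part of a $B_1$-summand and the blue part of a $B_2$-summand. By Lemma 3.2, the red part in $D_1$ maps onto the first and the blue part onto the second. Thus $\alpha$ is surjective by (P1). Writing $X=X(D_1)$ and using (F4), we obtain
$$H_XH_{Y(B_2,x)}\le H_{D_1}\qquad(x\in V_{22}).\tag{2}$$

Since $X\subseteq\pi^o_{D_1}(B_1)$, there is a homomorphism
$$\mu:X\otimes B_2\to D_1,\qquad a\otimes b\mapsto a\,\pi^o_{D_1}(b).$$
Its vertex map is injective. Its arrow maps cover the red parts by (F2) and the blue parts by Lemma 3.2(2). So $\mu$ is surjective. It follows that $I(D_1,x)=\mathfrak n_xD_1$ for all $x\in V_{11}$. Hence, as left $X$-modules,
$$D_1/J_XD_1\cong\bigoplus_{x\in V_{11}}Y(D_1,x).$$

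Choose a complete set of primitive orthogonal idempotents $e_x$ of $X$. For each $x$, choose a topological basis $\{a\}$ of $Xe_x$ adapted to the filtration $J_X^ne_x$, and let $H_{Xe_x}$ be the Hilbert series of this filtration. Also choose a topological basis of $Y(D_1,x)$ adapted to the radical filtration, and lift its elements to elements $y\in J_{D_1}^{\deg y}$.

By Nakayama's lemma, the products $ay$, taken over all $x$, span $D_1/J^{n+1}$. Those with $\deg a+\deg y>n$ vanish there. This bounds every partial sum of the coefficients of $H_{D_1}$, and gives
$$H_{D_1}\le\sum_{x\in V_{11}}H_{Xe_x}H_{Y(D_1,x)}.\tag{3}$$

Let $\eta=\max_xH_{Y(D_1,x)}$ and $\eta^*=\max_xH_{Y(B_2,x)}$. By (2) and (3),
$$H_X\eta^*\le H_{D_1}\le\sum_xH_{Xe_x}H_{Y(D_1,x)}\le H_X\eta.$$
Thus $\eta^*\le\eta$. The symmetry exchanging $D_1$ and $B_2$ gives the reverse inequality, so equality holds throughout. In particular, $H_{D_1}=H_X\eta$ and every $H_{Y(D_1,x)}$ equals $\eta$. By symmetry, so does every $H_{Y(B_2,x)}$. Hence (2) is an equality, and $\alpha$ is an isomorphism. ∎

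Take $x=o_{22}$ and pull back the two factors of the target of $\alpha$. Do the same symmetrically for each $R$. This gives the *standard factorization at $o$*,
$$R=R^r\otimes R^b.$$
By the first paragraph of the proof, its factors have vertex sets $V^r$ and $V^b$, and their summands in each arrow space are the red and blue parts. Rename these factors so that
$$B_i=B_{i1}\otimes B_{i2},\qquad D_j=D_{1j}\otimes D_{2j},\qquad V(B_{ij})=V(D_{ij})=V_{ij}.$$

**Proposition 4.2.** *For every $v$, the projection $A\to D_{ij}$ at $v$ restricts to an isomorphism $\phi^v_{ij}:B_{ij}\to D_{ij}$ inducing the identity on $V_{ij}$.*

*Proof.* The assertion about vertices is clear. The map factors as $B_{ij}\to B_i\to D_j\to D_{ij}$, so its arrow maps are surjective by Lemma 3.2(2). It is therefore surjective. By symmetry there is also a surjection $D_{ij}\to B_{ij}$. Apply (P3). ∎

**Proof of Theorem A.** A connected split complete algebra is determined by its basic algebra $E$, which is connected and elementary, together with the *weight* $m:V(E)\to\mathbb Z_{>0}$ recording the dimensions of its simple modules. Every pair $(E,m)$ occurs. Tensor products correspond to tensor products of basic algebras and products of weights.

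By Lemma 2.1 and Proposition 4.2, it remains to refine an equality of weights
$$b_1(v_{11},v_{12})\,b_2(v_{21},v_{22})=d_1(v_{11},v_{21})\,d_2(v_{12},v_{22}).$$
Fixing $v_{21}$ and $v_{22}$ shows that $b_1$ is a product of functions of one coordinate. The same holds for the other three weights. Thus
$$b_i=\beta_im_{i1}m_{i2},\qquad d_j=\gamma_jm'_{1j}m'_{2j},$$
where $m_{ij},m'_{ij}$ are positive integer-valued functions on $V_{ij}$ whose values have greatest common divisor $1$. The constants $\beta_i,\gamma_j$ are the greatest common divisors of the values of $b_i,d_j$, so they are integers.

Varying one coordinate shows that $m_{ij}$ and $m'_{ij}$ are proportional, hence equal. So $\beta_1\beta_2=\gamma_1\gamma_2$. Choose a refinement $(n_{ij})$ of this equation in the positive integers, and give $B_{ij}\cong D_{ij}$ the weight $n_{ij}m_{ij}$. This proves refinement, hence unique factorization.

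Block decompositions are unique. Therefore split complete algebras, together with zero, form a polynomial semiring over $\mathbb N$ under $\times$ and $\otimes$. In such a semiring, nonzero elements cancel and $n$th roots are unique. ∎

## 5. The refinement is canonical

From now on all algebras are finite-dimensional. Regard the two factorizations as given by an isomorphism $\phi:B_1\otimes B_2\to D_1\otimes D_2$. Two factorizations of $R$ are *conjugate* if one inner automorphism of $R$ carries the first ordered pair of subalgebras to the second.

**Proposition 5.1.** *The conjugacy class of the standard factorization of each $R$ is independent of the base vertex. It is also unchanged when $\phi$ is composed with an inner automorphism.*

*Proof.* Write $X_v(R)$, $N_v(R)$, $I_v(R)$ for $X(R)$, $N(R)$, $I(R,v^r)$ formed with base vertex $v$. For large $n$, the first two are the image and kernel of $\theta_v^n$. The notation $R=R^r\otimes R^b$ refers to the fixed base vertex $o$.

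*Step 1: the ideals $I_v$.* The restriction of $\mu$ to $X_o(D_1)\otimes B_2^b$ is surjective, for the same reason that $\mu$ is. Both sides have Hilbert series $H_X\eta$, so it is bijective. By symmetry, every $R$ has a factorization
$$R=X_o(R)\otimes W(R),\qquad V(W(R))=V^b.$$
In particular, $X_o(B_i)$ is a tensor factor of $A$.

The vertex map of $\pi^v_{D_i}|_{X_o(B_i)}$ does not depend on $v$. By Lemma 3.1(2) and (F4), this homomorphism maps $X_o(B_i)$ isomorphically onto a conjugate of $X_o(D_i)$. The same holds with $B$ and $D$ interchanged. Hence every power of $\theta_v$ maps $X_o(R)$ isomorphically onto a conjugate of itself.

Thus $X_v(R)$ contains a conjugate of $X_o(R)$. Interchanging $v$ and $o$ shows that their dimensions agree, so they are conjugate. Inner automorphisms fix all vertices and ideals, and therefore
$$I_v(R)=\mathfrak n_{v^r}\otimes W(R).\tag{4}$$

*Step 2: the ideals $N_v$.* Put $L_v(R)=R^r\otimes\ker(v|_{R^b})$ and $f_v=\pi^v_{D_1}|_{B_1}$. By the definition of the standard factorization of $B_1$,
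$$L_v(B_1)=f_v^{-1}(N_o(D_1))\qquad\text{if }v_{22}=o_{22}.$$
Taking $v=o$ and using (F4) gives $L_o(B_1)=N_o(B_1)$. By symmetry, $L_o(D_1)=N_o(D_1)$. Hence
$$L_v(B_1)=f_v^{-1}(L_v(D_1))\tag{5}$$
whenever $v_{21}=o_{21}$ and $v_{22}=o_{22}$.

The left side of (5) depends only on $v_{12}$. The right side is the kernel of the projection $B_1\to D_1^r$ at $v$, whose vertex map depends only on $v_{12}$. By Lemma 3.1(2), so does its kernel. Thus (5) holds for all $v$.

Together with its symmetric versions, (5) gives $\theta_v^{-1}(L_v(R))=L_v(R)$. Hence $N_v(R)\subseteq L_v(R)$. By Step 1, both have codimension $\dim X_o(R)$, so
$$N_v(R)=R^r\otimes\ker(v|_{R^b}).\tag{6}$$

*Step 3: changing the vertex.* The standard factorization of $D_1$ at $v$ comes from
$$D_1\longrightarrow B_1/N_v(B_1)\otimes B_2/I_v(B_2).$$
By (4) and (6), this is the projection at $v$ from $D_1$ to the fixed tensor factor $B_1^r\otimes W(B_2)$ of $A$. Its vertex map is the identity of $V_{11}\times V_{21}$. By Lemma 3.1(2), changing $v$ changes it by an inner automorphism. The other three factors follow by symmetry.

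*Step 4: changing $\phi$.* Composing $\phi$ with an inner automorphism changes each power of $\theta_v$ by an inner automorphism of $R$. So $X_v(R)$ is conjugated, while $N_v(R)$ and $I_v(R)$ are unchanged. The maps defining the standard factorizations therefore change only by inner automorphisms. ∎

Now let $K/F$ be a finite Galois extension with group $G$. An *outer action* on a $K$-algebra $E$ is a homomorphism
$$\tau:G\to\operatorname{Aut}_F(E)/\operatorname{Inn}(E)$$
such that $\tau(g)$ consists of $g$-semilinear maps. It induces an action of $G$ on the vertices.

Let $\mathcal D(K/F)$ be the monoid, under $\otimes_K$, of isomorphism classes of pairs $(E,\tau)$ with $E$ finite-dimensional, connected and elementary over $K$. Let $\mathcal D^+(K/F)$ be the analogous monoid of triples $(E,\tau,m)$, where $m$ is a $G$-invariant weight.

**Proposition 5.2.** *The monoids $\mathcal D(K/F)$ and $\mathcal D^+(K/F)$ have refinement.*

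*Proof.* Suppose that $B_i$ and $D_j$ carry outer actions and that $\phi$ respects the product actions. Apply the preceding constructions over $K$.

For $g\in G$, choose representatives $\sigma_R$ of its action on the four factors. Then
$$(\sigma_{D_1}\otimes\sigma_{D_2})\,\phi\,(\sigma_{B_1}\otimes\sigma_{B_2})^{-1}=\operatorname{Ad}(u)\phi$$
for some unit $u$. Our constructions are compatible with semilinear isomorphisms. So $\sigma_R$ carries the standard factorization for $(\phi,o)$ to that for $(\operatorname{Ad}(u)\phi,go)$. By Proposition 5.1, we can modify $\sigma_R$ by an inner automorphism so that $\sigma_R=\sigma_{R^r}\otimes\sigma_{R^b}$.

The classes of $\sigma_{R^r}$ and $\sigma_{R^b}$ modulo inner automorphisms are uniquely determined. Indeed, if a product $\rho\otimes\rho'$ of linear automorphisms equals $\operatorname{Ad}(a)$, then $\rho=\operatorname{Ad}((\mathrm{id}\otimes y)(a))$ for any vertex $y$ of the second factor, and similarly for $\rho'$. We therefore obtain outer actions on all $B_{ij}$ and $D_{ij}$ whose products are the given ones.

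With the modified representatives, $\sigma_{D_{ij}}\phi^o_{ij}\sigma_{B_{ij}}^{-1}$ differs from $\phi^{go}_{ij}$ by an inner automorphism. By Lemma 3.1(2), it also differs from $\phi^o_{ij}$ by an inner automorphism. Thus $\phi^o_{ij}$ respects the outer actions. This proves refinement for $\mathcal D(K/F)$.

Finally, $G$ acts on $\prod V_{ij}$ coordinatewise. The functions $m_{ij}$ in the proof of Theorem A are uniquely determined by the original weights, so they are invariant if those weights are. This proves refinement for $\mathcal D^+(K/F)$. ∎

Define $\mathcal D(F)=\varinjlim_K\mathcal D(K/F)$, using extension of scalars. Refinement passes to this limit, and $\dim_KE/J^2$ is unchanged by extension of scalars. By Lemma 2.1, $\mathcal D(F)$ is a free commutative monoid.

## 6. Galois descent

### The invariant of an algebra

Suppose that $A_K$ is connected and split. Choose an idempotent $e$ such that $E=eA_Ke$ is its basic algebra. All such idempotents are conjugate, so there are units $u_g\in A_K$ with $u_g\,g(e)\,u_g^{-1}=e$. The maps $\operatorname{Ad}(u_g)\circ g$ restrict to $E$ and define an element
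$$\delta(A)=(E,\tau)\in\mathcal D(K/F),$$
which is independent of the choices.

The invariant $\delta$ is multiplicative and compatible with enlarging $K$. It is unchanged when $A$ is replaced by $fAf$ for a full idempotent $f$: choose $e\le f$ and $u_g\in fA_Kf+(1-f)$. Two Morita equivalent algebras are full corners of a third, so we obtain a homomorphism $\delta:\mathcal M(F)\to\mathcal D(F)$.

We have $\delta(A)=1$ exactly when $A$ is central simple. Hence the group of units of $\mathcal M(F)$ is $\operatorname{Br}(F)$.

### The Teichmüller class

Let $(E,\tau)\in\mathcal D(K/F)$. The centre $Z$ of $E$ is local with residue field $K$, and $G$ acts on it. We have $Z^\times=K^\times\times(1+J_Z)$. The second factor has a finite filtration whose quotients are semilinear $K$-representations of $G$. By Galois descent and the normal basis theorem, these have no higher cohomology. Thus
$$H^n(G,Z^\times)=H^n(G,K^\times)\qquad(n\ge1).\tag{7}$$

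Choose representatives $\sigma_g$ of $\tau(g)$ and units $c(g,h)\in E$, normalized at the identity, with $\sigma_g\sigma_h=\operatorname{Ad}(c(g,h))\sigma_{gh}$. Define $z$ by
$$\sigma_g(c(h,k))\,c(g,hk)=z(g,h,k)\,c(g,h)\,c(gh,k).$$
We use the following classical facts [EM, Hu]. The function $z$ is a $3$-cocycle with values in $Z^\times$. Its class is independent of the choices, and vanishes exactly when $c$ can be chosen with $z=1$. In that case there is an associative crossed product
$$E*_cG=\bigoplus_{g\in G}Ew_g,\qquad w_gx=\sigma_g(x)w_g,\qquad w_gw_h=c(g,h)w_{gh}.$$

Let $t(E,\tau)\in H^3(G,K^\times)$ be the class of $z$ under (7). The defining formula shows that $t$ is multiplicative and compatible with inflation. This gives $t:\mathcal D(F)\to H^3(F,\mathbb G_m)$.

**Lemma 6.1.**

1. *A crossed product $\Lambda=E*_cG$ satisfies $\Lambda_K\cong M_{|G|}(E)$ and $\delta(\Lambda)=(E,\tau)$.*
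2. *If $\delta(A)=(E,\tau)$, then $A$ is Morita equivalent to a crossed product for $(E,\tau)$.*
3. *Given one crossed product $E*_cG$ for $(E,\tau)$, every other is isomorphic, by a map fixing $E$, to $E*_{ca}G$ for some $2$-cocycle $a$ with values in $K^\times$. The latter algebra is Morita equivalent to $(E*_cG)\otimes_F(K*_aG)$.*

*Proof.* Let $\epsilon\in K\otimes_FK$ be the separability idempotent. It is fixed by every $g\otimes g$. Its translates $(g\otimes1)\epsilon$ are orthogonal and sum to $1$.

(1) In $\Lambda\otimes_FK$ these translates are the conjugates $w_g\epsilon w_g^{-1}$. Hence $\Lambda_K$ is a matrix algebra of size $|G|$ over
$$\epsilon\Lambda_K\epsilon=(E\otimes_FK)\epsilon\cong E.$$
Computing $\delta(\Lambda)$ with $e=\epsilon$ and $u_g=w_g$ returns the maps $\sigma_g$.

(2) The skew group algebra $A_K*G\cong A\otimes_F\operatorname{End}_F(K)$ is Morita equivalent to $A$. The idempotent $e$ is full in it. Its corner is the crossed product $\bigoplus_gEw_g$ with $w_g=eu_gg$.

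(3) After rescaling the $w_g$ by units of $E$, the two crossed products have the same maps $\sigma_g$. Their factor sets then differ by a $2$-cocycle $a$ with values in $Z^\times$. By (7), a further central rescaling puts its values in $K^\times$.

Finally, $\epsilon$ is a full idempotent of $(E*_cG)\otimes_F(K*_aG)$. Its corner is $\bigoplus_gE\epsilon(w_g\otimes w_g)\cong E*_{ca}G$. ∎

### Proof of Theorem B

The algebras $K*_aG$ are central simple over $F$. So Lemma 6.1, applied for sufficiently large $K$, shows that $\delta$ has image $t^{-1}(0)$ and that its nonempty fibres are the $\operatorname{Br}(F)$-orbits. Therefore
$$\mathcal M(F)/\operatorname{Br}(F)\cong t^{-1}(0).$$
This monoid is cancellative, and it is free if $H^3(F,\mathbb G_m)=0$.

Let $\omega\in H^3(F,\mathbb G_m)$. Represent it by a normalized cocycle $z:G^3\to K^\times$ for some $K$. Put $S=\operatorname{Map}(G,K)$, with action $(gs)(x)=g(s(g^{-1}x))$. The $G$-module $S^\times$ is coinduced, so $z=\partial c$ for a normalized cochain $c:G^2\to S^\times$.

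Since $z$ is scalar, $c\otimes c^{-1}$ is a $2$-cocycle with values in $(S\otimes_KS)^\times$. For $n\geq1$, let $W_n$ be the free left module of rank $n$ over
$$(S\otimes_KS)*_{c\otimes c^{-1}}G.$$
Regard $W_n$ as an $S$-bimodule, and form $E_n=S\oplus W_n$ with $W_n^2=0$. This algebra is elementary. It is connected because $W_n$ is nonzero and free over $S\otimes_KS$.

The semilinear automorphisms $\sigma_g(s,y)=(gs,w_gy)$ satisfy $\sigma_g\sigma_h=\operatorname{Ad}(c(g,h))\sigma_{gh}$. So they define an outer action with Teichmüller cocycle $\partial c=z$.

The radical of $E_n$ has square zero. The radical of a tensor product of two nontrivial connected elementary algebras has nonzero square. Hence the $E_n$ give irreducible elements of $\mathcal D(F)$. They have distinct dimensions, and all map to $\omega$.

If $\omega\ne0$, choose four distinct free generators $p,p',q,q'$ with images $\omega,\omega,-\omega,-\omega$. Then
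$$(pq)(p'q')=(pq')(p'q)$$
gives two different factorizations into irreducibles of $t^{-1}(0)$. ∎

### Proof of Theorem C

Assume that $\operatorname{Br}(L)=0$ for all finite separable $L/F$. Then $K^\times$ is a cohomologically trivial $G$-module for every finite Galois extension $K/F$ [Se, Chapter X, §7].

For an algebra $A$ with $A_K$ connected and split, let $m_A$ be the weight of $A_K$. We claim that the multiplicative map
$$A\longmapsto(\delta(A),m_A)\in\mathcal D^+(K/F)$$
is bijective on isomorphism classes. Unique factorization then follows from Proposition 5.2 and Lemma 2.1.

Fix $(E,\tau,m)$. Since $H^3(G,K^\times)=H^2(G,K^\times)=0$, a crossed product $\Lambda=E*_cG$ exists and is unique up to an isomorphism fixing $E$.

*Surjectivity.* By the hypothesis on Brauer groups, $\Lambda/J$ is a product of matrix algebras over separable field extensions of $F$. Hence every simple $\Lambda$-module becomes, over $K$, the multiplicity-free sum of the simple modules in one $G$-orbit. As $m$ is invariant, there is a projective generator $P$ such that the indecomposable summands of $P_K$ have multiplicities $m$. The algebra $\operatorname{End}_\Lambda(P)^{\mathrm{op}}$ has invariant $(E,\tau,m)$.

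*Injectivity.* Suppose that $A$ has this invariant. The Morita equivalence in Lemma 6.1(2) gives
$$A\cong\operatorname{End}_{A_K*G}(A_K)^{\mathrm{op}}\cong\operatorname{End}_\Lambda(P)^{\mathrm{op}},\qquad P=eA_K.$$
As an $E$-module, $P\cong\bigoplus_v(Ee_v)^{m(v)}$. Under the Morita equivalence in Lemma 6.1(1), the $\Lambda_K$-module $P\otimes_FK$ corresponds to $\epsilon(P\otimes_FK)\cong P|_E$. So $m$ determines $P\otimes_FK$. By Noether–Deuring it determines $P$, and hence $A$. This proves the claim.

Conversely, suppose that $\Delta$ is a central division algebra of degree $d>1$ over a finite separable extension of $F$. Choose a finite Galois extension $K/F$ such that $\Delta\otimes_FK$ is a product of copies of $M_d(K)$. The square-zero extensions
$$B=\Delta\oplus(\Delta\otimes_F\Delta),\qquad C=K\oplus(K\otimes_FK)$$
are local and geometrically connected.

For a prime $p\mid d$, the algebra $B\otimes C$ contains $M_p(F)$ as a unital subalgebra. So $B\otimes C\cong M_p(F)\otimes C'$, where $C'$ is geometrically connected. The irreducible algebra $M_p(F)$ is not a tensor factor of either local algebra $B$ or $C$. Thus unique factorization fails. ∎

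### Proof of Corollary D

Let $F$ be finite. The centre of a connected finite-dimensional $F$-algebra $P$ contains a unique coefficient field $k(P)$. The algebra $P$ is geometrically connected over $k(P)$.

For a finite extension $L/F$, every block of $P_L$ has the compositum $k(P)L$ as its coefficient field. So these blocks are geometrically connected over $L$ exactly when $k(P)$ embeds in $L$. If $L=k(P)$, each of them is isomorphic to $P$ as an $F$-algebra.

By Theorem C, the integral monoid ring of geometrically connected $L$-algebras is a polynomial ring. Let $\lambda_L(A)$ be the sum in this ring of the geometrically connected blocks of $A_L$. The map $\lambda_L$ is additive on direct products. It is also multiplicative, because a block whose centre contains a proper field extension of $L$ contributes no geometrically connected block to any tensor product.

Suppose that $C$ has a geometrically connected block and that $A\otimes C\cong B\otimes C$. Then $\lambda_L(C)\neq0$, so $\lambda_L(A)=\lambda_L(B)$ for every $L$. Remove pairs of isomorphic blocks from $A$ and $B$ until they have none in common.

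If any block remains, choose one, $P$, for which $L=k(P)$ has least degree. Say $P$ occurs in $A$. A block of $P_L$ must then be isomorphic to a block of $Q_L$ for some remaining block $Q$ of $B$. So $k(Q)$ embeds in $L$, and minimality gives $k(Q)\cong L$. Hence $P\cong Q$ over $F$, a contradiction. Thus $A\cong B$.

Conversely, suppose that the blocks $C_i$ of $C$ have coefficient fields $L_i$ of degrees $n_i>1$. Work in the Grothendieck ring of finite-dimensional algebras, which is additively free on the connected algebras. Since $L_i\otimes C_i\cong C_i^{\times n_i}$, the element
$$\xi=\prod_i(n_i-[L_i])$$
annihilates $[C]$. It is nonzero because $\lambda_F(\xi)=\prod_in_i$. Writing $\xi=[A]-[B]$ gives $A\otimes C\cong B\otimes C$ with $A\not\cong B$. ∎

## References

[EM] S. Eilenberg and S. Mac Lane, *Cohomology and Galois theory I. Normality of algebras and Teichmüller's cocycle*, Trans. Amer. Math. Soc. 64 (1948), 1–20.

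[HIK] R. Hammack, W. Imrich and S. Klavžar, *Handbook of Product Graphs*, 2nd ed., CRC Press, 2011.

[HM] H. Hauser and G. Müller, *The cancellation property for direct products of analytic space germs*, Math. Ann. 286 (1990), 209–223.

[Ho] C. Horst, *A cancellation theorem for Artinian local algebras*, Math. Ann. 276 (1987), 657–662.

[Hu] J. Huebschmann, *Normality of algebras over commutative rings, crossed pairs, and the Teichmüller class*, arXiv:1512.07264.

[NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[N1] M. Nüsken, *Unique tensor factorization of algebras*, Math. Ann. 315 (1999), 341–362.

[N2] M. Nüsken, *Unique tensor factorization of loop-resistant algebras over a field of finite characteristic*, J. Algebra 251 (2002), 509–528.

[S] T. Sakurai, *Tensor factorization of local algebras*, arXiv:2609.38323.

[Se] J.-P. Serre, *Local Fields*, Springer, 1979.
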